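# Scale-Invariant Regret Matching without Full Reach: Optimal Convergence of CFR in All Zero-Sum Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhang, Anagnostides, and Sandholm (2025) introduced IR-PRM⁺, a parameter-free and scale-invariant form of predictive regret matching. They proved that counterfactual regret minimization (CFR) with this learner converges at rate $T^{-1}$ if the game has a *full-reach* equilibrium, in which neither player ever avoids one of their own decision points. Later work extended their result from extra-gradient to simultaneous and alternating updates under the same hypothesis.

We remove the hypothesis and leave the algorithm unchanged. In every finite two-player zero-sum game with perfect recall, and under all three update schemes, every counterfactual regret stays bounded, the average strategy converges at rate $T^{-1}$, and the last iterate converges to a single Nash equilibrium. The best iterate converges at rate $T^{-1/3}$, and at rate $T^{-1/2}$ if the equilibrium is unique or a full-reach one exists. The main tool is a *tracking bound*: the value that an IR-PRM⁺ learner passes to its parent varies no more, in the squared sense, than the utilities it receives.

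We also show that the constants must depend on the game. On $4\times4$ games with bounded payoffs, the worst-case rate of the extra-gradient algorithm is $\Omega(T^{-1/2})$. These results settle one open question of Zhang et al. and answer a second in the negative for that algorithm.

## 1 Introduction

*Counterfactual regret minimization* (CFR; Zinkevich et al., 2007) solves an extensive-form game by placing a separate learner at each decision point. The learners of choice descend from *regret matching* (Hart and Mas-Colell, 2000), notably RM⁺ (Tammelin, 2014) and its predictive version PRM⁺ (Farina et al., 2021). They have no step size and are indifferent to the scale of the payoffs. However, PRM⁺ can be unstable and converge slowly (Farina et al., 2023).

Zhang et al. (2025) repaired this by preventing the norm of the regret vector from decreasing. Their learner is IR-PRM⁺, called IREG-PRM⁺ when used with extra-gradient predictions. It gives CFR constant regret, and hence $T^{-1}$ convergence, provided the game has a full-reach equilibrium.

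That proviso fails whenever some action is used in no equilibrium and the same player moves again after it. A single strictly dominated action in the interior of the tree is enough. The proviso is also central to the proof, which weights each learner by its equilibrium reach probability. A learner of weight zero is left uncontrolled, yet its value enters the utilities of its ancestors. Zhang et al. asked whether the proviso can be dropped. Our goal is to show that it can.

### 1.1 Our results

Our main result covers every game and each of the three learning setups of Zhang et al.

**Main theorem** (Theorems 4.1, 5.1, and 5.2). *Run CFR with IR-PRM⁺ on any finite two-player zero-sum game with perfect recall, using extra-gradient, simultaneous, or alternating updates. Then:*

1. *all regrets are bounded by a time-independent constant, and the average iterate has Nash gap $O_T(1/T)$;*
2. *the sequence-form iterates converge to a single Nash equilibrium;*
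3. *the best of the first $T$ iterates has gap $O_T(T^{-1/3})$, and $O_T(T^{-1/2})$ if the game has a unique equilibrium or a full-reach equilibrium.*

The proof controls unreached decision points in two ways. Their effect on the *opponent* is proportional to the probability of entering them, which strict complementarity lets us charge to the regret. Their effect on their own *ancestors* does not shrink with that probability. We handle it with the tracking bound (Theorem 3.2), which holds for arbitrary utilities and so can be applied recursively up the tree.

As in prior work, $O_T(\cdot)$ hides game-dependent constants. Zhang et al. also asked for a $\mathrm{poly}(m,n)/T$ rate on $m\times n$ games. Theorem 6.1 rules this out for IREG-PRM⁺, already for $m=n=4$.

Our best-iterate rate in the fully general case is slower than $T^{-1/2}$. We also do not treat AdOGD, the adaptive gradient method that Zhang et al. analyze alongside IR-PRM⁺.

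### 1.2 Further related work

The closest result is that of Sullins and Kash (2026). For simultaneous and alternating updates they prove constant regret, a $T^{-1/2}$ best-iterate rate, and convergence to the set of equilibria, assuming full reach. We reuse their observation that growth of the regret norm controls the movement caused by an observation (Lemma 3.1(d)).

For matrix games, Nguyen et al. (2026) prove fast rates and convergence to a single equilibrium under alternation. Li and Huang (2026a) adapt that argument to IREG-PRM⁺ and obtain a conditional local linear rate, and Li and Huang (2026b) study linear rates for the single-call version. Once our regret bounds are available, Theorem 5.1 follows the potential argument of Nguyen et al. The idea that the extra term caused by alternation measures an improvement goes back to Burch et al. (2019).

Other fast variants of CFR use tuned parameters or regularization. Farina et al. (2019) obtain rate $T^{-3/4}$, and Liu et al. (2023) obtain $T^{-1}$ for perturbed games. Rate $T^{-1}$ is also attainable by methods that work on the whole sequence-form polytope (Hoda et al., 2010; Chakrabarti et al., 2024), and Lee et al. (2021) prove last-iterate convergence for such methods. Tsuchiya et al. (2026) give different scale-invariant dynamics with uniform constants in matrix games. Nan et al. (2026) use a strictly complementary equilibrium to analyze alternating gradient descent in matrix games. To our knowledge, no earlier result gives $T^{-1}$ convergence for a scale-invariant CFR algorithm in all zero-sum games.

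## 2 Background

**Sequence form.** Let $\mathcal J$ be the decision points and $\Sigma$ the sequences of both players, $X$ and $Y$ (von Stengel, 1996). Decision point $j$ has parent sequence $p_j$ and child sequences $ja$. The decision points whose parent is $\sigma$ form the set $C_\sigma$. A behavioral profile $x=(x_j)_j$ has sequence form $q=(q_X,q_Y)\in\mathcal Q$, given by $q[ja]=q[p_j]\,x_j[a]$ and $q=1$ on the two empty sequences. Player $X$ maximizes $q_X^\top Aq_Y$. Put

$$G(q)=(Aq_Y,\,-A^\top q_X),\qquad \operatorname{Gap}(q)=\max_{q'\in\mathcal Q}\langle G(q),q'\rangle .$$

Then $\langle G(q),q'\rangle=-\langle G(q'),q\rangle$. The gap is Lipschitz and vanishes exactly at equilibria. A profile is *full-reach* if $q[p_j]>0$ for all $j$.

For $\ell\in\mathbb R^\Sigma$, the *counterfactual utilities* are

$$F_j(\ell,x)[a]=\ell[ja]+\sum_{k\in C_{ja}}\langle F_k(\ell,x),x_k\rangle .$$

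We use three standard facts. The first two are derived in Appendix A.

**Fact 2.1.** *If $x,x'$ have sequence forms $q,q'$, then*

$$\langle \ell,q'-q\rangle=\sum_j q'[p_j]\,\langle F_j(\ell,x),x'_j-x_j\rangle,\tag{1}$$

$$\|q-q'\|_1\le|\Sigma|\sum_j q[p_j]\,\|x_j-x'_j\|_1 .\tag{2}$$

**Fact 2.2** (Strict complementarity; Goldman and Tucker, 1956). *There are an equilibrium $q^*$ and a vector $\lambda\ge0$, positive exactly where $q^*$ is zero, such that $\langle G(q),q^*\rangle=\langle\lambda,q\rangle$ for all $q\in\mathcal Q$.*

**Fact 2.3** (Hoffman, 1952). *If a finite system of linear inequalities is feasible, the distance from any point to its solution set is at most a constant times the largest violation at that point. The constant depends only on the system.*

**The local learner.** IR-PRM⁺ on $n$ actions keeps a vector $\tilde r^t\ge0$, with $\tilde r^1=0$ and $R_t:=\|\tilde r^t\|_2$. In round $t$ it receives a prediction $m^t$, plays $x^t$, and observes a utility $u^t$.

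While $\tilde r^t=0$, it ignores $m^t$, plays an arbitrary fixed initial strategy $x^t=\tilde x^t$, and sets $\tilde r^{t+1}=[u^t-\langle u^t,x^t\rangle\mathbf 1]_+$. Otherwise it is *active* and computes

$$\begin{aligned}
\tilde x^t&=\tilde r^t/\|\tilde r^t\|_1, & r^t&=\tilde r^t+m^t-\gamma_t\mathbf 1, & x^t&=r^t_+/\|r^t_+\|_1,\\
g^t&=u^t-m^t-\langle u^t-m^t,x^t\rangle\mathbf 1, & \tilde r^{t+1}&=[r^t+g^t]_+ .
\end{aligned}$$

Here $r^t_+=[r^t]_+$, and $\gamma_t$ is the unique scalar for which $\|r_+^t\|_2=R_t$. This is Algorithm 2 of Zhang et al., with the pre-iterate $\tilde x^t$ indexed as in their analysis.

**Learning setups.** CFR runs one learner at each $j$. Write $q^t,\tilde q^t$ for the sequence forms of $x^t,\tilde x^t$. The utilities and predictions are $u^t=F(\ell^t,x^t)$ and $m^t=F(\hat\ell^t,\hat x^t)$, as follows.

| Setup | $\ell^t$ | $\hat\ell^t$ | $\hat x^t$ |
|---|---|---|---|
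| extra-gradient | $G(q^t)$ | $G(\tilde q^t)$ | $\tilde x^t$ |
| simultaneous | $G(q^t)$ | $\ell^{t-1}$ | $x^{t-1}$ |
| alternating | $(Aq_Y^t,\,-A^\top q_X^{t+1})$ | $\ell^{t-1}$ | $x^{t-1}$ |

In the last two rows $m^t=u^{t-1}$. First-round predictions are never used. In every setup we also allow the choice $\hat x^t=x^t$ for all $t$, which computes the predictions bottom-up from the children's new strategies.

## 3 A tracking bound for IR-PRM⁺

This section studies one active learner facing arbitrary utilities and predictions. The notation $\lesssim$ and the constant $C$ depend only on $n$. Define

$$\epsilon_t=\|u^t-m^t\|_\infty+\|m^{t+1}-u^t\|_\infty,\qquad \kappa_t=\langle m^t,x^t\rangle-\gamma_t,$$

$$\xi_t=\|r^t_+-\tilde r^t\|_2,\qquad \omega_t=\|\tilde x^{t+1}-x^t\|_1 .$$

Note that $\|g^t\|_\infty\le2\epsilon_t$ and $\|m^{t+1}-m^t\|_\infty\le\epsilon_t$. For nonzero $z,z'\ge0$, the triangle inequality gives

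$$\Big\|\frac z{\|z\|_1}-\frac{z'}{\|z'\|_1}\Big\|_1\le\frac{2\|z-z'\|_1}{\|z'\|_1}.\tag{3}$$

### 3.1 One round of the algorithm

Parts (a)–(d) below are essentially in Zhang et al. (2025) and Sullins and Kash (2026).

**Lemma 3.1.** *In every active round:*

- (a) $\langle m^t,\tilde x^t\rangle\le\gamma_t$, $\ \kappa_t=\xi_t^2/(2\|r_+^t\|_1)\ge0$, *and* $\xi_t\le\sqrt2R_t$;
- (b) $\tilde r^{t+1}\ge\tilde r^t+u^t-\langle u^t,x^t\rangle\mathbf 1+\kappa_t\mathbf 1$;
- (c) $|\tilde r^{t+1}-r_+^t|\le|g^t|$ *entrywise, and* $R_t^2+\|\tilde r^{t+1}-r^t_+\|_2^2\le R_{t+1}^2\le R_t^2+\|g^t\|_2^2$;
- (d) $R_t\|x^t-\tilde x^t\|_1^2\lesssim\kappa_t$ *and* $R_t\,\omega_t^2\lesssim R_{t+1}-R_t$;
- (e) $|\langle m^{t+1},\tilde x^{t+1}-x^t\rangle|\le(\xi_t+3\epsilon_t)\,\omega_t$.

*Proof.* We drop the index $t$ and use primes for $t+1$.

(a) The vectors $\tilde r$ and $r_+$ are nonnegative with norm $R$, so $\xi^2=2R^2-2\langle\tilde r,r_+\rangle\le2R^2$. Expanding $\langle r,r_+\rangle=R^2$ gives $\kappa\|r_+\|_1=R^2-\langle\tilde r,r_+\rangle=\xi^2/2$. Finally, $\langle\tilde r,r\rangle\le\langle\tilde r,r_+\rangle\le R^2$ gives $\langle\tilde r,m-\gamma\mathbf 1\rangle\le0$.

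(b) The right-hand side equals $r+g$.

(c) The entrywise bound holds because $[\cdot]_+$ is 1-Lipschitz. Since $\langle g,r_+\rangle=0$, we have $\langle\tilde r',r_+\rangle\ge\langle r+g,r_+\rangle=R^2$, which gives the lower bound on $R'$. The upper bound follows from $0\le\tilde r'\le[r_++g]_+$ and the same orthogonality.

(d) By (3) and (a), $\|x-\tilde x\|_1^2\le4n\xi^2/R^2\le8n^{3/2}\kappa/R$. By (3) and (c), $\omega^2\le4n(R'^2-R^2)/R'^2\le8n(R'-R)/R$.

(e) If $a$ is in the support of $x$ or of $\tilde x'$, then $r_+[a]-2\epsilon\le r[a]\le r_+[a]$. Hence $|m[a]-\gamma|=|r[a]-\tilde r[a]|\le\xi+2\epsilon$, and so $|m'[a]-\gamma|\le\xi+3\epsilon$. Subtracting $\gamma\mathbf 1$ from $m'$ does not change the inner product. ∎

In particular $R_t$ is nondecreasing, so an active learner stays active.

### 3.2 The tracking bound

A parent sees only the *value* of a child's strategy. We measure the change in value due to the learner's own movement by

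$$\nu_t=|\langle m^{t+1},\tilde x^{t+1}-x^t\rangle|+\langle m^{t+1},x^{t+1}-\tilde x^{t+1}\rangle .$$

The second term is nonnegative by Lemma 3.1(a). We also need the *spread* between the best action and the worst action in use:

$$M_t=\max_am^t[a],\qquad\mu_t=\min_{a:\,x^t[a]>0}m^t[a],\qquad s_t=M_t-\mu_t,\qquad\theta_t=s_t^2/R_t .$$

The intuition is as follows. The learner gains about $\theta_t$ in value per round. The spread can grow only when the utilities change, and the value still available is at most the spread. So large gains cannot persist unless the utilities keep changing. The potential that expresses this is the available value multiplied by $\theta_t$.

**Theorem 3.2** (Tracking bound). *If the learner is active in round $t_0$, then for every $T\ge t_0$,*

$$\sum_{t=t_0}^T(\nu_t^2+\theta_t^2)\lesssim\|m^{t_0}\|_\infty^2+\sum_{t=t_0}^T\epsilon_t^2 .$$

*Proof.* **Step 1: a large spread forces a gain.** We have $r^t_+[a]-\tilde r^t[a]\ge m^t[a]-\gamma_t$ for every $a$, with equality on the support of $x^t$. Compare an action attaining $M_t$ with one in the support attaining $\mu_t$. Together with Lemma 3.1(a), this gives

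$$s_t\le\sqrt2\,\xi_t\le2R_t,\qquad\langle m^t,x^t-\tilde x^t\rangle\ge\kappa_t\ge\frac{\theta_t}{4\sqrt n}.\tag{4}$$

**Step 2: an observation changes the value little.** We have $\omega_t\le2$, and $\omega_t\le4n\epsilon_t/R_t$ by (3) and Lemma 3.1(c). Since $\xi_t\le\sqrt2R_t$, Lemma 3.1(e) yields

$$|\langle m^{t+1},\tilde x^{t+1}-x^t\rangle|\lesssim\epsilon_t,\qquad\text{and hence}\qquad|\langle m^{t+1},\tilde x^{t+1}\rangle-\langle m^t,x^t\rangle|\lesssim\epsilon_t.\tag{5}$$

**Step 3: the spread grows slowly.** By Lemma 3.1(a) and (5),

$$\mu_t-C\epsilon_t\le\langle m^{t+1},\tilde x^{t+1}\rangle\le\gamma_{t+1}\le M_{t+1}\le M_t+\epsilon_t .$$

Let $U$ be the union of the supports of $x^t$ and $x^{t+1}$, and let $a\in U$. If $x^t[a]>0$, then $m^{t+1}[a]\ge\mu_t-\epsilon_t$. Otherwise $\tilde r^{t+1}[a]\le2\epsilon_t$ and $r^{t+1}[a]>0$, so $m^{t+1}[a]>\gamma_{t+1}-2\epsilon_t$. Thus, after enlarging $C$, both $\gamma_{t+1}$ and all $m^{t+1}[a]$ with $a\in U$ lie in $[\mu_t-C\epsilon_t,\,M_t+\epsilon_t]$. Enlarging $C$ once more,

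$$s_{t+1}\le s_t+C\epsilon_t,\qquad|m^{t+1}[a]-\gamma_{t+1}|\le s_t+C\epsilon_t\quad(a\in U).\tag{6}$$

**Step 4: the gain is not much larger than $\theta_t$.** For $a\in U$,

$$|r_+^{t+1}[a]-r_+^t[a]|\le|m^{t+1}[a]-\gamma_{t+1}|+|g^t[a]|\lesssim s_t+\epsilon_t .$$

Both vectors vanish outside $U$. So (3) gives $\|x^{t+1}-x^t\|_1\lesssim\min\{1,(s_t+\epsilon_t)/R_t\}$. Using (5), (6), and $s_t\le2R_t$,

$$\nu_t\lesssim|\langle m^{t+1}-\gamma_{t+1}\mathbf 1,\,x^{t+1}-x^t\rangle|+\epsilon_t\lesssim\frac{s_t(s_t+\epsilon_t)}{R_t}+\epsilon_t\lesssim\theta_t+\epsilon_t.\tag{7}$$

**Step 5: the potential.** Let $h_t=M_t-\langle m^t,x^t\rangle\in[0,s_t]$. By (4) and (5),

$$h_{t+1}-h_t\le C\epsilon_t-\frac{\theta_{t+1}}{4\sqrt n}.$$

Since $R_{t+1}\ge R_t$, (6) gives $\theta_{t+1}-\theta_t\le2C\epsilon_ts_{t+1}/R_{t+1}$. Also $2h_ts_{t+1}/R_{t+1}\le(s_t^2+s_{t+1}^2)/R_{t+1}\le\theta_t+\theta_{t+1}$. Therefore

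$$h_{t+1}\theta_{t+1}-h_t\theta_t=(h_{t+1}-h_t)\theta_{t+1}+h_t(\theta_{t+1}-\theta_t)\le-\frac{\theta_{t+1}^2}{4\sqrt n}+2C\epsilon_t(\theta_t+\theta_{t+1}).$$

Put $\Theta=\sum_{t=t_0}^T\theta_t^2$ and $E=\sum_{t=t_0}^T\epsilon_t^2$. Sum the last display over $t_0\le t<T$, and use $\theta_{t_0}\le2s_{t_0}$ and Cauchy–Schwarz. This gives $\Theta\lesssim s_{t_0}^2+\sqrt{E\Theta}$, so $\Theta\lesssim s_{t_0}^2+E$. Since $s_{t_0}\le2\|m^{t_0}\|_\infty$, (7) completes the proof. ∎

## 4 Constant regret for CFR in all zero-sum extensive-form games

From now on, $\lesssim$ and $O_T(\cdot)$ hide constants that may depend on the game, the setup, and the initial strategies, but not on time. An index $j$ attaches the quantities of Section 3 to decision point $j$.

**Theorem 4.1** (Constant regret). *In every game and every setup, $\sup_tR_{j,t}<\infty$ for all $j$. The regret of each decision point and of each player, over any interval of rounds, is bounded by a constant. For all weights $0\le\alpha_1\le\dots\le\alpha_T$ with $\alpha_T>0$,*

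$$\operatorname{Gap}\left(\frac{\sum_{t\le T}\alpha_tq^t}{\sum_{t\le T}\alpha_t}\right)\lesssim\frac{\alpha_T}{\sum_{t\le T}\alpha_t}.$$

Thus uniform, linear, quadratic, and last-half averaging all converge at rate $O_T(1/T)$.

Call $j$ *dormant* if it never becomes active. Its strategy is then constant and is always a best response to $u_j^t$. For dormant $j$ we set $\kappa,\xi,\omega,s,\theta,\nu$ to zero, and we set $\kappa_{j,t}=0$ in every inactive round.

Fix $t_0\ge2$ by which all other decision points are active. For these, $R_{j,t}\ge R_{j,t_0}\gtrsim1$ when $t\ge t_0$. Unless stated otherwise, $t\ge t_0$ and sums over $t$ run from $t_0$ to $T$. All utilities and predictions are bounded by a constant, and hence so are $\epsilon_{j,t}$, $\nu_{j,t}$, and $\kappa_{j,t}$.

Fix $q^*$ as in Fact 2.2, with support $S$. Let $\mathcal J^*=\{j:p_j\in S\}$ and $\operatorname{off}(q)=\sum_{\sigma\notin S}q[\sigma]$. Then

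$$\langle G(q),q^*\rangle\gtrsim\operatorname{off}(q),\qquad q[p_j]\le\operatorname{off}(q)\quad\text{for }j\notin\mathcal J^*.\tag{8}$$

We will bound everything in terms of

$$\beta_t=\operatorname{off}(q^t)+\sum_{j\in\mathcal J^*}\kappa_{j,t},\qquad B=1+\sum_t\beta_t,\qquad\rho=\sum_jR_{j,T+1},$$

and then show that $B\lesssim B^{3/4}$. We also write

$$\pi_t=\sum_j(R_{j,t+1}-R_{j,t}),\qquad d_t=\|q^t-\tilde q^{t+1}\|_1+\|\tilde q^{t+1}-q^{t+1}\|_1 .$$

Note that $\sum_t\pi_t\le\rho$.

### 4.1 A potential identity

Collect the regret vectors into $\tilde r^t\in\mathbb R^\Sigma$, with zeros on the empty sequences. Define $w^t\in\mathbb R^\Sigma$ in the same way from

$$w^t_j=\tilde r_j^{t+1}-\tilde r_j^t-\big(u_j^t-\langle u_j^t,x_j^t\rangle\mathbf 1\big).$$

By Lemma 3.1(b) and the rule for inactive rounds, $w_j^t\ge\kappa_{j,t}\mathbf 1\ge0$ for all $t\ge1$. In the alternating setup, put

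$$V_t(q')=\langle q',\tilde r^t\rangle+(q_X^t)^\top Aq'_Y,\qquad\chi_t=(q_X^{t+1}-q_X^t)^\top Aq_Y^t .$$

In the other two setups, put $V_t(q')=\langle q',\tilde r^t\rangle$ and $\chi_t=0$.

**Lemma 4.2.** *For all $q'\in\mathcal Q$ and $t\ge1$,*

$$V_{t+1}(q')-V_t(q')=\langle q',w^t\rangle+\langle G(q^t),q'\rangle+\chi_t.\tag{9}$$

*Proof.* By (1), $\langle q',\tilde r^{t+1}-\tilde r^t-w^t\rangle=\langle\ell^t,q'-q^t\rangle$. If $\ell^t=G(q^t)$, this equals $\langle G(q^t),q'\rangle$. Under alternation it equals $\langle G(q^t),q'\rangle+\chi_t-(q_X^{t+1}-q_X^t)^\top Aq'_Y$, and the extra term of $V$ cancels the last summand. ∎

### 4.2 Movement and prediction errors

Unreached decision points may move a great deal, but they contribute little to the sequence form.

**Lemma 4.3.** *We have $\|q^t-\tilde q^t\|_1^2\lesssim\beta_t$ and $\|q^t-\tilde q^{t+1}\|_1^2\lesssim\beta_t+\pi_t$. Hence $\sum_td_t^2\lesssim B+\rho$.*

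*Proof.* Let $x'$ be any profile, with sequence form $q'$. By (2) and (8),

$$\|q^t-q'\|_1\lesssim\operatorname{off}(q^t)+\sum_{j\in\mathcal J^*}\|x_j^t-x_j'\|_1 .$$

Take $x'=\tilde x^t$ or $x'=\tilde x^{t+1}$, square, and apply Lemma 3.1(d) and $\operatorname{off}(q)^2\lesssim\operatorname{off}(q)$. The sum of the $d_t^2$ involves one additional term $\beta_{T+1}$, which is bounded. ∎

The tracking bound now controls the prediction errors at all decision points, reached or not.

**Lemma 4.4.** *We have $\rho\lesssim\sqrt B$ and $\sum_t\big(d_t^2+\sum_j(\epsilon_{j,t}^2+\theta_{j,t}^2)\big)\lesssim B$.*

*Proof.* Let $t>t_0$. By the definition of $F$,

$$u_j^t[a]-m_j^t[a]=(\ell^t-\hat\ell^t)[ja]+\sum_{k\in C_{ja}}\Big(\langle u_k^t-m_k^t,x_k^t\rangle+\langle m_k^t,x_k^t-\hat x_k^t\rangle\Big),$$

$$m_j^{t+1}[a]-u_j^t[a]=(\hat\ell^{t+1}-\ell^t)[ja]+\sum_{k\in C_{ja}}\Big(\langle m_k^{t+1}-u_k^t,x_k^t\rangle+\langle m_k^{t+1},\hat x_k^{t+1}-x_k^t\rangle\Big).$$

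In every setup, the first term on each right-hand side is $O_T(d_{t-1}+d_t)$. For every allowed choice of $\hat x$, the final inner products are at most $\nu_{k,t-1}$ and $\nu_{k,t}$ in absolute value. Hence

$$\epsilon_{j,t}\lesssim d_{t-1}+d_t+\sum_a\sum_{k\in C_{ja}}(\epsilon_{k,t}+\nu_{k,t-1}+\nu_{k,t}).$$

Theorem 3.2 gives $\sum_t(\nu_{k,t}^2+\theta_{k,t}^2)\lesssim1+\sum_t\epsilon_{k,t}^2$, and this is trivial for dormant $k$. Induction from the leaves upward, followed by Lemma 4.3, shows that for every $j$,

$$\sum_t(\epsilon_{j,t}^2+\theta_{j,t}^2)\lesssim1+\sum_td_t^2\lesssim B+\rho .$$

By Lemma 3.1(c), $\rho^2\lesssim1+\sum_{j,t}\epsilon_{j,t}^2\lesssim B+\rho$. As $B\ge1$, this forces $\rho\lesssim\sqrt B$, and the second claim follows. ∎

It remains to bound the negative part $\chi_t^-=\max\{-\chi_t,0\}$ of the alternation term.

**Lemma 4.5.** $\sum_t\chi_t^-\lesssim B^{3/4}$.

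*Proof.* Only the alternating setup matters. There $m^{t+1}$ is $F(\ell^t,x^t)$ or $F(\ell^t,x^{t+1})$. Apply (1) to Player $X$, exchanging the two strategies in the second case. This gives

$$\chi_t=\sum_{j\text{ of }X}\bar q[p_j]\,\langle m_j^{t+1},x_j^{t+1}-x_j^t\rangle,$$

where $\bar q=q^{t+1}$ in the first case and $\bar q=q^t$ in the second. Since $\langle m_j^{t+1},x_j^{t+1}-\tilde x_j^{t+1}\rangle\ge0$,

$$\chi_t^-\le\sum_j\bar q[p_j]\,|\langle m_j^{t+1},\tilde x_j^{t+1}-x_j^t\rangle| .$$

For $j\in\mathcal J^*$, Lemma 3.1(a) gives $\xi_{j,t}^2\lesssim R_{j,t}\kappa_{j,t}$. By Lemma 3.1(d) and (e), the summand is $\lesssim(\sqrt{\kappa_{j,t}}+\epsilon_{j,t})\sqrt{\pi_t}$.

For $j\notin\mathcal J^*$, by (8) the summand is $\lesssim\operatorname{off}(\bar q)\,\omega_{j,t}\lesssim\sqrt{\beta_t+\beta_{t+1}}\,\sqrt{\pi_t}$.

Cauchy–Schwarz and Lemma 4.4 now give $\sum_t\chi_t^-\lesssim\sqrt{B\rho}\lesssim B^{3/4}$. ∎

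*Proof of Theorem 4.1.* Sum (9) with $q'=q^*$ and write $\chi_t^+=\max\{\chi_t,0\}$. By Lemmas 4.4 and 4.5,

$$\sum_t\big(\langle q^*,w^t\rangle+\langle G(q^t),q^*\rangle+\chi_t^+\big)\lesssim1+\rho+\sum_t\chi_t^-\lesssim B^{3/4}.$$

We have $\langle q^*,w^t\rangle\ge\sum_jq^*[p_j]\kappa_{j,t}$. Together with (8), this shows that the left-hand side is $\gtrsim B-1$. So $B\lesssim B^{3/4}$, which means $B\lesssim1$ and hence $\rho\lesssim1$, uniformly in $T$. The same estimates show that $\sum_t\theta_{j,t}^2<\infty$ for all $j$, and that

$$\zeta_t:=\beta_t+\pi_t+\langle q^*,w^t\rangle+|\chi_t|+d_t^2+\sum_j\epsilon_{j,t}^2\qquad\text{satisfies}\qquad\sum_{t\ge t_0}\zeta_t<\infty.\tag{10}$$

Because $w^t\ge0$, the regret at $j$ over any interval is at most $\sup_tR_{j,t}$. By (1), the regret of a player is at most the sum of these bounds.

Finally, (9) gives $\langle G(q^t),q'\rangle\le V_{t+1}(q')-V_t(q')+\chi_t^-$ for all $t\ge1$. Multiplying by $\alpha_t$ and summing by parts,

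$$\sum_{t=1}^T\alpha_t\langle G(q^t),q'\rangle\le\alpha_T\Big(2\sup_t|V_t(q')|+\sum_{t\ge1}\chi_t^-\Big)\lesssim\alpha_T .$$

Maximize over $q'$ and use the linearity of $G$. ∎

## 5 Last-iterate and best-iterate convergence

We first relate the gap to the local spreads. At every $j$ we have $\max_au_j^t[a]-\langle u_j^t,x_j^t\rangle\le s_{j,t}+2\epsilon_{j,t}$. Also $\|\ell^t-G(q^t)\|\lesssim d_t$. So (1) gives, for all $q'\in\mathcal Q$,

$$\langle G(q^t),q'\rangle\lesssim d_t+\sum_jq'[p_j]\,(s_{j,t}+\epsilon_{j,t}).\tag{11}$$

### 5.1 The last iterate

**Theorem 5.1** (Last-iterate convergence). *In every game and every setup, $q^t$ converges to a Nash equilibrium.*

*Proof.* Since $\theta_{j,t}\to0$ and $R_{j,t}$ is bounded, $s_{j,t}\to0$ for all $j$. By (10) and (11), $\operatorname{Gap}(q^t)\to0$. By Lemma 4.3, $\|q^t-\tilde q^t\|\to0$.

Let $x^\infty$ be a limit point of $(\tilde x^t)$. Its sequence form $q^\infty$ is an equilibrium, so $\langle G(q^t),q^\infty\rangle\ge0$. By (9), the increments of $V_t(q^\infty)$ are at least $-\chi_t^-$, which is summable. Being bounded, $V_t(q^\infty)$ converges.

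Moreover, $(q_X^t)^\top Aq_Y^\infty$ tends to the value of the game, because $q^t$ approaches the set of equilibria. Hence $\langle q^\infty,\tilde r^t\rangle$ converges in every setup, and so does

$$D_t=\sum_jq^\infty[p_j]\Big(R_{j,t}\|x_j^\infty\|_2-\langle\tilde r_j^t,x_j^\infty\rangle\Big).$$

Along the subsequence defining $x^\infty$ we have $D_t\to0$, so the limit is zero. Each summand is nonnegative by Cauchy–Schwarz, so each tends to zero. If $j$ is active and $q^\infty[p_j]>0$, the angle between $\tilde x_j^t$ and $x_j^\infty$ therefore vanishes, and $\tilde x_j^t\to x_j^\infty$. For dormant $j$ this convergence is trivial. Now (2), with $q=q^\infty$, gives $\tilde q^t\to q^\infty$. ∎

### 5.2 The best iterate

**Theorem 5.2** (Best-iterate convergence). *In every game and every setup,*

$$\frac1T\sum_{t=1}^T\operatorname{Gap}(q^t)=O_T(T^{-1/3}).$$

*If the game has a full-reach equilibrium, or a unique equilibrium in sequence form, then $\sum_t\operatorname{Gap}(q^t)^2<\infty$. In that case $\min_{t\le T}\operatorname{Gap}(q^t)=O_T(T^{-1/2})$.*

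The idea is that the iterates stay near the equilibria of the game restricted to $S$, and drift only slowly along that set. They are then close to their averages over short windows, to which Theorem 4.1 applies. Define

$$\mathcal Q_S=\{q\in\mathcal Q:\operatorname{off}(q)=0\},\qquad\mathcal Z=\{z\in\mathcal Q_S:\langle G(z),q'\rangle\le0\text{ for all }q'\in\mathcal Q_S\}.$$

Both are polytopes containing $q^*$.

**Lemma 5.3.** *We have $\operatorname{dist}(q^t,\mathcal Z)\lesssim\sqrt{\zeta_t}$. Also, $|\langle G(q),z\rangle|\lesssim\operatorname{off}(q)$ for all $q\in\mathcal Q$ and $z\in\mathcal Z$.*

*Proof.* For $j\in\mathcal J^*$, (4), Lemma 3.1(a), and the boundedness of $R_{j,t}$ give

$$s_{j,t}\lesssim\xi_{j,t}\lesssim\sqrt{\zeta_t}.\tag{12}$$

By (11), $\langle G(q^t),q'\rangle\lesssim\sqrt{\zeta_t}$ for every vertex $q'$ of $\mathcal Q_S$. Also $\operatorname{off}(q^t)\lesssim\sqrt{\zeta_t}$. Fact 2.3 gives the first claim.

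The linear function $\langle G(z),\cdot\rangle$ is nonpositive on $\mathcal Q_S$. At $q^*$, which lies in the relative interior of $\mathcal Q_S$, it equals $\langle\lambda,z\rangle=0$. So it vanishes on all of $\mathcal Q_S$. By Fact 2.3, $\operatorname{dist}(q,\mathcal Q_S)\lesssim\operatorname{off}(q)$, and the second claim follows by skew-symmetry. ∎

**Lemma 5.4.** *Let $W$ be an interval of $N$ rounds, none before $t_0$, and let $\zeta(W)=\sum_{t\in W}\zeta_t$. Then*

$$\frac1{N^2}\sum_{t,\tau\in W}\|q^t-q^\tau\|_1^2\lesssim\zeta(W).$$

*Proof.* Fix $t,\tau\in W$ and write $\Delta=\tilde r^t-\tilde r^\tau$.

First, $|\langle z,\Delta\rangle|\lesssim\zeta(W)$ for all $z\in\mathcal Z$. To see this, sum (9) with $q'=z$ between the two rounds. Each increment is $O_T(\zeta)$, by Lemma 5.3 and because $z$ is supported on $S$, so that $0\le\langle z,w\rangle\lesssim\langle q^*,w\rangle$. Under alternation there remains the term $(q_X^t-q_X^\tau)^\top Az_Y$. It is $O_T(\zeta_t+\zeta_\tau)$, by Lemma 5.3 applied to $(q_X^t,q_Y^*)$ and $(q_X^\tau,q_Y^*)$.

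Second, for $j\in\mathcal J^*$, Lemma 3.1(c) and (12) give $\|\tilde r_j^{i+1}-\tilde r_j^i\|_2\lesssim\sqrt{\zeta_i}$. Hence $\|\Delta_j\|_2\lesssim\sqrt{N\zeta(W)}$.

Third, let $j\in\mathcal J^*$ be active. Write $e_j^t=\tilde r_j^t/R_{j,t}$ and $\tilde q_j^t=(\tilde q^t[ja])_a=\|\tilde q_j^t\|_2\,e_j^t$. By (3),

$$\langle\tilde q_j^t-\tilde q_j^\tau,\,e_j^t-e_j^\tau\rangle=\tfrac12\big(\|\tilde q_j^t\|_2+\|\tilde q_j^\tau\|_2\big)\|e_j^t-e_j^\tau\|_2^2\gtrsim\tilde q^t[p_j]\,\|\tilde x_j^t-\tilde x_j^\tau\|_1^2 .$$

The vector $R_{j,t}(e_j^t-e_j^\tau)$ differs from $\Delta_j$ by at most $|R_{j,t}-R_{j,\tau}|\le\zeta(W)$ in norm. Dormant points have $\Delta_j=0$ and do not move. Lemma 4.3 gives $\operatorname{off}(\tilde q^t)^2\lesssim\zeta_t$. So (2) and (8) yield

$$\|\tilde q^t-\tilde q^\tau\|_1^2\lesssim\Big|\sum_{j\in\mathcal J^*}\langle\tilde q_j^t-\tilde q_j^\tau,\Delta_j\rangle\Big|+\zeta(W).$$

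By Lemmas 4.3 and 5.3, there are $z^t,z^\tau\in\mathcal Z$ within $O_T(\sqrt{\zeta_t})$ of $\tilde q^t$ and $O_T(\sqrt{\zeta_\tau})$ of $\tilde q^\tau$. They vanish at all decision points outside $\mathcal J^*$. Substitute them in the sum, and use the first two observations and Lemma 4.3:

$$\|q^t-q^\tau\|_1^2\lesssim\big(\sqrt{\zeta_t}+\sqrt{\zeta_\tau}\big)\sqrt{N\zeta(W)}+\zeta(W).$$

The average of $\sqrt{\zeta_t}$ over $W$ is at most $\sqrt{\zeta(W)/N}$, which proves the lemma. ∎

*Proof of Theorem 5.2.* By Theorem 4.1, the average of $q^t$ over $W$ has gap $O_T(1/N)$. Since the gap is Lipschitz, Lemma 5.4 gives

$$\sum_{t\in W}\operatorname{Gap}(q^t)\lesssim1+N\sqrt{\zeta(W)}.$$

Split $\{t_0,\dots,T\}$ into $O(T^{2/3})$ intervals of length at most $\lceil T^{1/3}\rceil$. By Cauchy–Schwarz and (10), the total is $O_T(T^{2/3}+T^{1/3}\sqrt{T^{2/3}})=O_T(T^{2/3})$.

For the second part, it suffices to show that $\operatorname{Gap}(q^t)\lesssim\sqrt{\zeta_t}$. Every equilibrium $q$ has $\langle\lambda,q\rangle=\langle G(q),q^*\rangle\le0$, so it is supported on $S$. If one is full-reach, then $\mathcal J^*=\mathcal J$, and (11) and (12) give the claim.

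Suppose instead that the equilibrium is unique, and let $z\in\mathcal Z$. By (8) and Lemma 5.3, for small $\eta>0$ we have $\langle G(q),(1-\eta)q^*+\eta z\rangle\ge0$ for all $q\in\mathcal Q$. So $(1-\eta)q^*+\eta z$ is an equilibrium, which forces $z=q^*$. Thus $\mathcal Z=\{q^*\}$, and Lemma 5.3 gives the claim. ∎

## 6 The constants must depend on the game

Our constants, like the earlier ones, depend on the first nonzero regret norms. We now show that IREG-PRM⁺ admits no fast rate that depends only on the size of the game and the range of its payoffs.

In the example, the column player's first regret is tiny, so that player simply best-responds. Its best responses are always predicted correctly, so its regret norm does not grow. The row player mispredicts in every round.

**Theorem 6.1.** *Let $T\ge6$ and $\delta=1/(1000\sqrt T)$. Run IREG-PRM⁺ from uniform strategies on*

$$A=\begin{pmatrix}1&0&0&1\\0&1&0&3/2\\0&0&1&2\\-399&-399&-399-\delta&-402.5\end{pmatrix}.$$

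*Each of the first $T$ iterates $(x^t,y^t)$ has gap at least $2/3$, and their uniform average has gap at least $1/(3150\sqrt T)$.*

By scale invariance, the payoffs can be normalized to $[-1,1]$ at a constant-factor cost. So no bound $C(m,n)\,T^{-\alpha}$ with $\alpha>1/2$ holds for the average iterate, and no game-independent rate holds for the best iterate. This is consistent with Theorem 4.1, since the game depends on $T$.

*Proof.* Let $e_i$ be the standard basis vectors, and let $i_t\in\{1,2,3\}$ satisfy $i_t\equiv t-1\pmod3$. Define $o^2=(0,\frac18,\frac14)$, $o^{t+1}=o^t+e_{i_t}$, and $\bar o^t=o^t+e_{i_{t-1}}$. Up to multiples of $\mathbf 1$, these vectors have period three:

| $t \bmod 3$ | $i_t$ | $o^t$ | $\bar o^t$ |
|---|---|---|---|
| 2 | 1 | $(0,\frac18,\frac14)$ | $(0,\frac18,\frac54)$ |
| 0 | 2 | $(1,\frac18,\frac14)$ | $(2,\frac18,\frac14)$ |
| 1 | 3 | $(1,\frac98,\frac14)$ | $(1,\frac{17}8,\frac14)$ |

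In each vector, entry $i_t$ is the smallest by a margin of at least $1/8$, and the entries differ by less than $2$.

Let $\delta_0=3\delta/16$, and let $R_t$ be the row player's regret norm. We claim that for $2\le t\le T$ there is a scalar $c_t$ with

$$\tilde r_X^t=(o^t+c_t\mathbf 1,\,0),\qquad\tilde r_Y^t=\delta_0e_{i_{t-1}},\qquad3\cdot100^2\le R_t^2\le175^2+16(t-2).$$

Every column of $A$ sums to $-398$, except the third, which sums to $-398-\delta$. The first three rows sum to $2$, $\frac52$, and $3$. This gives the claim for $t=2$, with $c_2=100+\delta/16$. Assume it for $t$.

*The row player's strategy.* The prediction is $m=Ae_{i_{t-1}}$, and $\gamma\ge\langle m,\tilde x^t\rangle\ge0$. So $r[4]\le-399$. The first three entries of $r$ equal $\bar o^t$ up to a multiple of $\mathbf 1$. Their maximum is at least $R_t/\sqrt3\ge100$, so all three exceed $98$. Thus $x^t$ is proportional to these entries, and

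$$0.98\sqrt3R_t\le\sqrt3R_t-6\le\|r_+^t\|_1\le\sqrt3R_t .$$

*The column player.* Against both $\tilde x^t$ and $x^t$, column $i_t$ is the best response by a margin of at least

$$\frac1{8\sqrt3R_t}\ge\frac1{8\sqrt3\cdot175\sqrt T}\ge2\delta_0 .$$

Let $m$ and $u$ now be this player's prediction and utility. The shift $\gamma=m[i_t]-\delta_0$ gives $r_+=\delta_0e_{i_t}$, so it is the correct shift and $y^t=e_{i_t}$. Next, $(r+g)[b]=\tilde r_Y^t[b]+u[b]-u[i_t]+\delta_0$. This equals $\delta_0$ for $b=i_t$ and is nonpositive otherwise. So $\tilde r_Y^{t+1}=\delta_0e_{i_t}$.

*The row player's update.* The prediction error $A(e_{i_t}-e_{i_{t-1}})$ has entries in $[-1,1]$, so $\|g\|_\infty\le2$. The fourth entry of $r+g$ is therefore negative. The first three are positive and equal $o^{t+1}$ up to a multiple of $\mathbf 1$. By Lemma 3.1(c), $R_t^2\le R_{t+1}^2\le R_t^2+16$. This proves the claim.

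For $2\le t\le T$, the row player can earn $1$ against $y^t=e_{i_t}$, while $x^t[i_t]\le1/3$. So the gap is at least $2/3$. The first iterate has gap larger than $100$.

Now consider the averages $\bar x,\bar y$. Mixing uniformly over the first three rows earns at least $1/3$ against $\bar y$, and column 3 holds $\bar x$ to at most $\bar x[3]$. Hence

$$T\operatorname{Gap}(\bar x,\bar y)\ge\sum_{t=1}^T\Big(\frac13-x^t[3]\Big).$$

For $t\ge2$ the summand is $(\bar o^t[1]+\bar o^t[2]-2\bar o^t[3])/(3\|r_+^t\|_1)$. The numerators cycle through $-\frac{19}8,\frac{13}8,\frac{21}8$. Since $R_{t+2}\le1.01R_t$, a full cycle starting at $t\equiv2\pmod 3$ contributes at least

$$\frac1{3\sqrt3R_t}\Big(\frac{34/8}{1.01}-\frac{19/8}{0.98}\Big)\ge\frac1{3R_t}\ge\frac1{525\sqrt T}.$$

There are at least $(T-3)/3\ge T/6$ full cycles. An incomplete last cycle loses less than the $1/12$ contributed by round 1. The sum is therefore at least $\sqrt T/3150$. ∎

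## 7 Conclusion and future research

Scale-invariant CFR with IR-PRM⁺ needs no assumption on the equilibria. In every zero-sum game with perfect recall it has constant regret and a convergent last iterate. Strict complementarity limits how often the unreached part of the tree is entered, and the tracking bound limits how much it disturbs the rest. Several questions remain.

1. Does the $T^{-1/2}$ best-iterate rate hold in games that have several equilibria, none of them full-reach?
2. When is last-iterate convergence linear in extensive-form games?
3. Does Theorem 6.1 have an analogue for simultaneous or alternating updates? Can another scale-invariant local learner give CFR a $\mathrm{poly}(|\Sigma|)/T$ rate?
4. Do AdOGD and the half-prediction learner of Nguyen et al. (2026) admit tracking bounds that would remove full reach for them as well?

## A Omitted proofs

*Proof of Fact 2.1.* Let $v_j=\langle F_j(\ell,x),x_j\rangle$. By the definition of $F$, the right-hand side of (1) equals

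$$\sum_{j,a}q'[ja]\,\ell[ja]+\sum_{k:\,p_k\text{ nonempty}}q'[p_k]\,v_k-\sum_jq'[p_j]\,v_j=\sum_{j,a}q'[ja]\,\ell[ja]-\sum_{k:\,p_k\text{ empty}}v_k .$$

This expression vanishes when $x'=x$. Subtracting that case proves (1).

For (2), observe that

$$|q[ja]-q'[ja]|\le q[p_j]\,|x_j[a]-x'_j[a]|+|q[p_j]-q'[p_j]| .$$

Iterate this along the path to the root and sum over sequences. ∎

*Proof of Fact 2.2.* Write the strategy sets as $\{q_X\ge0:E_Xq_X=b_X\}$ and $\{q_Y\ge0:E_Yq_Y=b_Y\}$. The equilibria are given by the optimal solutions of the dual pair

$$\max\{b_Y^\top v_Y:\ A^\top q_X\ge E_Y^\top v_Y,\ E_Xq_X=b_X,\ q_X\ge0\},$$

$$\min\{b_X^\top v_X:\ Aq_Y\le E_X^\top v_X,\ E_Yq_Y=b_Y,\ q_Y\ge0\}.$$

The Goldman–Tucker theorem states that a feasible dual pair of linear programs has optimal solutions in which, for each nonnegative variable, exactly one of the variable and its dual slack is positive. Take such solutions, and let $\lambda=(E_X^\top v_X-Aq_Y^*,\ A^\top q_X^*-E_Y^\top v_Y)$ be the vector of slacks. For every $q\in\mathcal Q$, strong duality gives

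$$\langle G(q),q^*\rangle=(q_X^*)^\top Aq_Y-q_X^\top Aq_Y^*=\langle\lambda,q\rangle+b_Y^\top v_Y-b_X^\top v_X=\langle\lambda,q\rangle .\qquad∎$$
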